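\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PRO}{\mathbb{P}}
\newcommand{\ER}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\oP}{\overline{\Pi}}

\begin{document}

\title{Spitzer's formula for the first passage time\\ of a L\'evy process over a moving boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the probability that a L\'evy process $X$ stays below a monotone boundary $f$ up to a large time $T$.

Under Spitzer's condition, and for boundaries that are small compared with the spread of $X$, we show that this probability equals $\exp(-\int_1^T \PRO(X(t)>f(t))\,\dd t/t)$ up to an explicit error term. For asymptotically $\alpha$-stable processes, $\alpha\in(0,2]$, this identifies the slowly varying factor caused by the boundary, and it gives exact asymptotics beyond the range of the known integral tests. The error term is optimal for concave regularly varying boundaries when $\alpha\neq1$. We also give a necessary and sufficient condition for a monotone boundary to leave the survival exponent unchanged.
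\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $(X(t))_{t\ge0}$ be a L\'evy process and let $f:[0,\infty)\to\R$ be a moving boundary. Our subject is the decay of
\[
p_f(T):=\PRO\big(X(t)\le f(t),\ 0\le t\le T\big),\qquad T\to\infty .
\]
When $p_f(T)=T^{-\delta+o(1)}$, one calls $\delta$ the \textit{survival exponent}; see \cite{AurSim} for a survey. We write $\RV(\delta)$ for the functions that vary regularly at infinity with index $\delta$.

\medskip

\textit{Constant} boundaries are covered by fluctuation theory. Assume Spitzer's condition
\begin{equation}\label{S}
\PRO(X(t)>0)\to\rho\in(0,1),\qquad t\to\infty, \tag{S}
\end{equation}
and set
\[
I_f(T):=\int_1^T\PRO(X(t)>f(t))\,\frac{\dd t}{t}.
\]
Then $p_1\in\RV(-\rho)$ and $p_1(T)\sim Ke^{-I_0(T)}$ for some $K\in(0,\infty)$, see \cite{Rog} and \cite[Chapter VI]{bertoin}. We refer to this relation as Spitzer's formula.

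Most work on \textit{moving} boundaries asks when $p_f$ behaves like $p_1$. For Brownian motion and regular $f$, the two have the same order exactly when $\int_1^\infty|f(t)|t^{-3/2}\dd t<\infty$ \cite{Uch,Nov}. Sufficient conditions for general L\'evy processes are given in \cite{GreNov,AKS}.

More is known for asymptotically stable processes. We write $X\in\mD(\alpha,\rho)$ if $X(t)/c(t)\to Z(1)$ in distribution, where $Z$ is strictly stable with index $\alpha\in(0,2]$ and positivity parameter $\rho\in(0,1)$. The density of $Z(1)$ is denoted by $\varphi$. Aurzada and Kramm \cite{AK} proved that
\begin{equation}\label{eq:AK}
f(t)=1\pm t^\gamma,\quad \gamma<1/\alpha\qquad\Rightarrow\qquad p_f(T)=T^{-\rho+o(1)},
\end{equation}
for $\alpha<1$ and under regularity assumptions on $X$. For asymptotically stable random walks, Wachtel and Denisov \cite{DW} gave integral conditions for $p_f\sim Kp_1$. Denisov, Sakhanenko and Wachtel \cite{DSW} then showed that $p_f/p_1$ varies slowly whenever $f=o(c)$. For monotone $f$, and under an assumption on the ladder height renewal function, they showed that this ratio has a positive finite limit if and only if
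\begin{equation}\label{eq:test}
\int_1^\infty\frac{|f(t)|}{c(t)}\,\frac{\dd t}{t}<\infty .
\end{equation}
In \cite{DSW} the slowly varying function is an expectation over the survival event itself, and its size is not determined when \eqref{eq:test} fails. For sub- or superadditive boundaries, depending on the orientation, a factorisation of Mogul'skii and Pecherskii \cite{mogpec} gives an upper bound by a series of Spitzer's type; see the discussion in \cite{DW,DSW}.

\medskip

We show that Spitzer's formula extends to moving boundaries. No domain of attraction is needed for this. Besides \eqref{S} we only assume
\begin{equation}\label{C}
\sup_{x\in\R}\PRO(x\le X(t)\le x+1)\le C/c(t),\qquad t>0, \tag{C}
\end{equation}
for a nondecreasing $c\in\RV(1/\alpha)$, $\alpha\in(0,2]$, with $c=1$ on $[0,1]$. By the Kolmogorov--Rogozin inequality \cite[Chapter III]{petrov}, \eqref{S} always implies \eqref{C} with $c(t)=1\vee\sqrt t$. If $X\in\mD(\alpha,\rho)$, we can and do take for $c$ the norming function, see \eqref{eq:llt}.

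From now on, a \textit{boundary} is a monotone unbounded function $f$ with $f(0)>0$ and $p_f(T)>0$ for all $T$. It need not be continuous. Our error term is built from the increments $\omega(t,s):=|f(t+s)-f((t-s)^+)|$:
\[
J(t):=\int_1^t\min\Big\{\omega(t,s),\frac{\omega(t,s)^2}{c(s)}\Big\}\frac{\dd s}{s},
\qquad
\mE_f(T):=\int_1^T\Big(\frac{f(t)^2}{c(t)^2}+\frac{J(t)}{c(t)}\Big)\frac{\dd t}{t}.
\]

\begin{thm}\label{thm:main}
Assume \eqref{S} and \eqref{C}, and let $f$ be an increasing or decreasing boundary with $f=o(c)$. Then $p_f\in\RV(-\rho)$ and
\[
\ln p_f(T)=-I_f(T)+O\big(1+\mE_f(T)\big).
\]
If $\mE_f(\infty)<\infty$, then there is $K\in(0,\infty)$ such that
\begin{equation}\label{eq:spitzer}
p_f(T)\sim K\exp\Big(-\int_1^T\PRO(X(t)>f(t))\,\frac{\dd t}{t}\Big),\qquad T\to\infty .
\end{equation}
\end{thm}

Here and below, increasing and decreasing are meant in the weak sense. The condition $\mE_f(\infty)<\infty$ cannot be relaxed.

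\begin{thm}\label{thm:sharp}
Let $X\in\mD(\alpha,\rho)$ with $\alpha\ne1$. Let $f$ be a concave boundary with $|f|\in\RV(1/\alpha)$ and $f=o(c)$. Then there is $C_f\in(0,\infty)$ such that
\[
\ln p_f(T)\le-I_f(T)-C_f^{-1}\mE_f(T)+C_f,\qquad T\ge1 .
\]
In particular, \eqref{eq:spitzer} holds if and only if $\mE_f(\infty)<\infty$.
\end{thm}

Our third result turns \eqref{eq:AK} into an equivalence. It puts no restriction on the growth of $f$.

\begin{thm}\label{thm:exponent}
Let $X\in\mD(\alpha,\rho)$ and let $f$ be a boundary. If $f$ is decreasing, assume that $Z$ has negative jumps (this is automatic for $\alpha\le1$). Then
\begin{equation}\label{eq:criterion}
p_f(T)=T^{-\rho+o(1)}\quad\Longleftrightarrow\quad\int_1^T\min\Big\{1,\frac{|f(t)|}{c(t)}\Big\}\frac{\dd t}{t}=o(\ln T).
\end{equation}
The implication from left to right holds without the assumption on $Z$.
\end{thm}

We add some comments on the size of the error term and on what the theorems say in concrete cases.

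First, fix $\tau\in(0,1]$ with $\tau<\alpha$. We shall see that, if $\limsup|f|/c<1$,
\begin{equation}\label{eq:Ebound}
\mE_f(T)\le C_f+C\int_1^T\Big(\frac{|f(t)|}{c(t)}\Big)^{1+\tau}\frac{\dd t}{t}.
\end{equation}
So for $\alpha>1$, formula \eqref{eq:spitzer} only needs \textit{square} integrability of $f/c$ in \eqref{eq:test}. In particular, it holds for every process satisfying \eqref{S} and every boundary with $\int_1^\infty f(t)^2t^{-2}\dd t<\infty$.

Second, for $X\in\mD(\alpha,\rho)$ the error is always of smaller order than the effect of the boundary, up to a bounded term. Theorem~\ref{thm:main}, \eqref{eq:Ebound} and \eqref{eq:llt} give, for every boundary $f=o(c)$,
\begin{equation}\label{eq:log}
\ln\frac{p_f(T)}{p_1(T)}=(\varphi(0)+o(1))\int_1^T\frac{f(t)}{c(t)}\,\frac{\dd t}{t}+O(1).
\end{equation}
In the special case \eqref{eq:test}, which includes the boundaries in \eqref{eq:AK}, formula \eqref{eq:spitzer} reduces to $p_f\sim Kp_1$.

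Third, let $X$ be strictly $\alpha$-stable and let $f(t)=b\,t^{1/\alpha}(\ln t)^{-\beta}$ for large $t$, with $b\ne0$ and $\beta>0$. Put $\eps=|f(t)|/c(t)$. Since $\omega(t,s)$ is of order $s|f(t)|/t$, the quantity $J(t)/c(t)$ is of order $\eps^2$, $\eps^2\ln(1/\eps)$ or $\eps^{1/(1-\alpha)}$ according as $\alpha>\frac12$, $\alpha=\frac12$ or $\alpha<\frac12$. Hence $\mE_f(\infty)<\infty$ if and only if $\beta>\max\{\frac12,1-\alpha\}$, whereas \eqref{eq:test} requires $\beta>1$. We obtain
\[
p_f(T)\sim
\begin{cases}
K\,T^{-\rho}(\ln T)^{b\varphi(0)}, & \beta=1,\\[1mm]
K\,T^{-\rho}\exp\big(\frac{b\varphi(0)}{1-\beta}(\ln T)^{1-\beta}\big), & \max\{\frac12,1-\alpha\}<\beta<1 .
\end{cases}
\]

\begin{rem}
The assumption on $Z$ in Theorem~\ref{thm:exponent} cannot be dropped. Let $X$ be Brownian motion and $T_j=2^{2^j}$. Let $f=1$ on $[0,T_1)$ and $f=-\sqrt{T_j}\ln T_j$ on $[T_j,T_{j+1})$. The integral in \eqref{eq:criterion} is $O((\ln\ln T)^2)$, but $p_f(T_j)\le\PRO(X(1)\le-\ln T_j)$ decays faster than any power of $T_j$.
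\end{rem}

\begin{rem}
Theorem~\ref{thm:main} needs some regularity of $f$, such as monotonicity, because $I_f$ does not change when $f$ is lowered on the rationals. We do not compute the constant $K$, and for $\mE_f(\infty)=\infty$ we only obtain logarithmic asymptotics. For Brownian motion, estimates in the case of a divergent integral go back to \cite{Uch,Nov}, and we claim no priority for \eqref{eq:log} in that case.
\end{rem}

The proofs use several known ideas. Increasing boundaries were treated through the ladder process in \cite{GreNov,DW}, an iteration over dyadic times appears in \cite{DSW}, and negative jumps are used to follow a decreasing boundary in \cite{AKS,AK}. Our main new step is to cut the ladder process at the record jumps of its time component, in the spirit of the classical correspondence between records and cycles of permutations. The resulting blocks essentially add up to the measure $\PRO(\pm X(t)\in\dd x)\,\dd t/t$ on $\{x\geq 0\}$, and this is what produces $I_f$.

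\medskip

We use the theorems of Karamata and Potter freely \cite{binbook}. For $X\in\mD(\alpha,\rho)$, the density $\varphi$ is positive, bounded and uniformly continuous. The local limit theorems of Gnedenko and Stone \cite[Section 8.4]{binbook} for $X(\lfloor t\rfloor)$, together with the tightness of $X(t)-X(\lfloor t\rfloor)$, give
\begin{equation}\label{eq:llt}
\PRO(X(t)\in\Delta)=\PRO(c(t)Z(1)\in\Delta)+O\Big(\frac1{c(t)}\Big)+o\Big(\frac{|\Delta|}{c(t)}\Big)
\end{equation}
as $t\to\infty$, uniformly over bounded intervals $\Delta$.

Constants $C$ depend only on $X$, $c$ and $\tau$, while constants $C_f$ may also depend on $f$. Unless stated otherwise, $A\lesssim B$ means $A\le CB$.

Theorems~\ref{thm:main}, \ref{thm:sharp} and \ref{thm:exponent} are proved in Sections~\ref{sec:main}, \ref{sec:sharp} and \ref{sec:exponent}. The estimates for the ladder process on which they rest are proved in Section~\ref{sec:ladder}.

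\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with \eqref{eq:Ebound}. Put $G(t):=1+\sup_{s\le2t+1}|f(s)|$ and $c_j:=c(2^j)$, and suppose $\limsup|f|/c<1$. By monotonicity, $G(t)\le1+f(0)+|f(t')|$ for $t'\ge2t+1$. Therefore
\begin{equation}\label{eq:Gsum}
\sum_{j=-1}^n\Big(\frac{G(2^j)}{c_j}\Big)^{r}\le C_f+C\int_1^{2^n}\Big(\frac{|f(t)|}{c(t)}\Big)^{r}\frac{\dd t}t,\qquad 1\le r\le2 .
\end{equation}
Monotonicity also gives $\omega(t,s)\le2G(2T)$ and $\int_T^{2T}\omega(t,s)\dd t\le4sG(2T)$ for $s,t\le2T$. Using $\min\{1,x\}\le x^\tau$, we get
\[
\int_T^{2T}\frac{J(t)}{c(t)}\frac{\dd t}t\lesssim\frac{G(2T)}{Tc(T)}\int_0^{2T}\Big(\frac{G(2T)}{c(s)}\Big)^\tau\dd s\lesssim\Big(\frac{G(2T)}{c(T)}\Big)^{1+\tau}.
\]
This proves \eqref{eq:Ebound}, and it shows that
\begin{equation}\label{eq:Einc}
\mE_f(2T)-\mE_f(T)\le C_f .
\end{equation}

Let $\hat p_f(T):=\int_0^\infty e^{-s}p_f(sT)\dd s$ be the probability of survival up to an independent exponential time with mean $T$. If $\hat p_f\in\RV(-\rho)$, then $p_f\sim\hat p_f/\Gamma(1-\rho)$ by Karamata's Tauberian theorem and the monotone density theorem. So Theorem~\ref{thm:main} follows from the next statement.

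\begin{prop}\label{prop}
Assume \eqref{S} and \eqref{C}. There is $\eps_0>0$, depending only on $X$ and $c$, such that every boundary with $\limsup|f|/c\le\eps_0$ satisfies
\[
|\ln\hat p_f(T)+I_f(T)|\le C_f+C\,\mE_f(T),\qquad T\ge1 .
\]
If $f=o(c)$, then $\hat p_f\in\RV(-\rho)$. If in addition $\mE_f(\infty)<\infty$, then $\ln\hat p_f(T)+I_f(T)$ has a finite limit.
\end{prop}

\begin{proof}
Upper signs refer to increasing $f$ and lower signs to decreasing $f$. Put $Y:=\pm X$ and $g:=\pm f$, so that $g$ increases to infinity. We replace $f$ by its upper semicontinuous version. This changes neither $I_f$ nor $\mE_f$. It does not change $\hat p_f$ either, since $X$ is right-continuous and has no fixed discontinuity.

\medskip\noindent\textit{1st.\ Step: Reduction to the ladder process.}

Let $R_u=(\sigma_u,H_u)$, $u\ge0$, be the (weak) ascending ladder time and height process of $Y$. By \eqref{S} it is an unkilled bivariate subordinator. We use the following facts from \cite[Chapter VI]{bertoin}. With a suitable normalisation, the Laplace exponent of $R$ is
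\begin{equation}\label{eq:fristedt}
\kappa(q,b)=\exp\int(e^{-t}-e^{-qt-bx})\Lambda(\dd t,\dd x),\quad
\Lambda(\dd t,\dd x):=\one_{\{x\ge0\}}\PRO(Y(t)\in\dd x)\frac{\dd t}t .
\end{equation}
Let $\ee$ be an independent exponential time of rate $q$, and let $\zeta:=\inf\{u:\sigma_u>\ee\}$. For nonnegative functionals $F$,
\begin{equation}\label{eq:killed}
\ER F(R_u,\,u<\zeta)=\kappa(q,0)\int_0^\infty\ER\big[e^{-q\sigma_v}F(R_u,\,u<v)\big]\dd v .
\end{equation}
The pair $(\ee-\sigma_{\zeta-},H_{\zeta-}-Y(\ee))$ is independent of $(R_u,u<\zeta)$ and has law $\kappa^\circ(q,0)e^{-qs}U^\circ(\dd s,\dd y)$. Here $\kappa^\circ$ is defined by \eqref{eq:fristedt} with $-Y$ and $x>0$ in place of $Y$ and $x\ge0$, and $U^\circ$ is the measure with Laplace transform $1/\kappa^\circ$. Finally, an increasing right-continuous function dominates $Y$ on $[0,\ee]$ if and only if no point $R_u$, $u<\zeta$, lies above its graph.

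For increasing $f$ we define
\[
\eta:=\inf\{u:H_u>g(\sigma_u)\},\qquad N:=\ER\int_0^\eta\one_{\{R_u\in\,\cdot\,\}}\dd u .
\]
Then \eqref{eq:killed} gives
\begin{equation}\label{eq:rep}
\hat p_f(1/q)=\kappa_X(q)\int e^{-qt}N(\dd t,\dd x),
\end{equation}
with $\kappa_X(q):=\kappa(q,0)$.

For decreasing $f$ we realise $Y$ on $[0,\ee]$ as $Y(t)=X((\ee-t)-)-X(\ee)$. Survival means that $Y(t)\le Y(\ee)+f(\ee-t)$ on $[0,\ee]$, that is, $H_u-Y(\ee)\le f(\ee-\sigma_u)$ for $u<\zeta$. By \eqref{eq:killed}, reversing $(R_u,u<\zeta)$ from its endpoint preserves its law. Let $(s,y)=(\ee-\sigma_{\zeta-},H_{\zeta-}-Y(\ee))$. The condition then says that the reversed process, started from $(s,-y)$, never lies below the graph of $g$.

Let $m$ be the image of $\one_{\{y\le f(s)\}}U^\circ(\dd s,\dd y)$ under $(s,y)\mapsto(s,-y)$. This is a finite measure with compact support. Start $R$ from $m$ and put $\eta:=\inf\{u:H_u<g(\sigma_u)\}$. We have shown that
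\begin{multline}\label{eq:endpoint}
\PRO\big(X\le f\text{ on }[0,\ee],\ (\ee,-X(\ee))\in A\big)\\
=\kappa^\circ(q,0)\kappa(q,0)\,\ER_m\int_0^\eta e^{-q\sigma_u}\one_A(R_u)\dd u .
\end{multline}
Take $A=\R^2$ and use the strong Markov property at $\eta$. This gives \eqref{eq:rep} again, now with
\[
N:=m-\PRO_m(R_\eta\in\cdot\,,\ \eta<\infty),\qquad\kappa_X(q):=\kappa^\circ(q,0).
\]

In both cases $\ln\kappa_X(q)=\int_0^\infty(e^{-t}-e^{-qt})\rho_t\,\dd t/t$, where $\rho_t$ is $\PRO(X(t)\ge0)$ or $\PRO(X(t)>0)$. By \eqref{C}, atoms of $X(t)$ are $O(1/c(t))$, which is integrable against $\dd t/t$ at infinity. Hence, by \eqref{S} and dominated convergence,
\begin{equation}\label{eq:kappa}
\ln\kappa_X(1/T)+I_0(T)\text{ converges, and }T\mapsto\kappa_X(1/T)\text{ is in }\RV(-\rho).
\end{equation}

\medskip\noindent\textit{2nd.\ Step: A recursion.}

For $k\ge0$ let $\lambda_k$ be the time of the first jump of $\sigma$ of size at least $2^k$. According as $f$ increases or decreases, put
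\[
N^k:=\ER\int_0^{\eta\wedge\lambda_k}\one_{\{R_u\in\,\cdot\,\}}\dd u
\qquad\text{or}\qquad
N^k:=m-\PRO_m(R_\eta\in\cdot\,,\ \eta<\lambda_k).
\]
The total mass $W_k$ of $N^k$ is $\ER[\eta\wedge\lambda_k]$ or $\PRO_m(\eta\ge\lambda_k)$, respectively. Let $N_{-1}:=N^0$ and $N_k:=N^{k+1}-N^k$, so that $N=\sum_{k\ge-1}N_k$. All these signed measures are carried by $\{(t,x):|x|\le G(t)\}$. For $k\ge0$, the measure $N_k$ is carried by $\{t\ge2^k\}$.

Let $a:=1/8$ and $w_k(t):=\exp(\theta t/2^k)$, where $\theta>0$ depends only on $X$ and is fixed in \eqref{eq:theta}. Define
\[
\|N_k\|:=\int w_k(t)\,|N_k|(\dd t,\dd x),\qquad
S_k:=\sum_{j=-1}^{k-1}2^{-a(k-j)}\|N_j\|,
\]
\[
\delta_k:=\sup_{j\ge-1}2^{-a|k-j|}\frac{G(2^j)}{c_j}.
\]
The norms are finite by \eqref{eq:theta}, and $\limsup\delta_k\lesssim\limsup|f|/c$. The next two lemmas are proved in Section~\ref{sec:ladder}. The numbers $b_k\ge0$ and $e_k\ge\delta_k^2$ in them are defined in \eqref{eq:bk} and \eqref{eq:ek}.

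\begin{lemma}\label{lem:step}
There is $C_1$, depending only on $X$ and $c$, such that for all $k\ge0$
\begin{align}
\|N_k\|&\le C_1\delta_k\max\{W_k,S_k\},\label{eq:norm}\\
|W_{k+1}-W_k\mp b_kW_k|&\lesssim e_kW_k+\delta_kS_k.\label{eq:rec}
\end{align}
In the decreasing case, \eqref{eq:norm} remains true, with the same $C_1$ and $\delta_k$, if $m$ is replaced by the unit mass at the origin and $g$ by an increasing function $\tilde g\ge0$ with $\tilde g(t+)\le G(t)$.
\end{lemma}

\begin{lemma}\label{lem:sum}
We have $\sum_{k\le n}e_k\le C_f+C\mE_f(2^n)$. Moreover, there is a convergent sequence $(\gamma_n)$ such that, for $2^n\le T\le2^{n+1}$,
\[
\Big|\int_1^T\PRO(0\le Y(t)\le g(t))\frac{\dd t}t-\sum_{k<n}b_k-\gamma_n\Big|\lesssim\delta_n .
\]
\end{lemma}

\noindent\textit{3rd.\ Step: We show that $S_k\le W_k$ for all large $k$.}

Choose $\eps_0$ so small that $C_1\delta_k\le1-2^{-a/4}$ for all $k\ge k_0=k_0(f)$. Note that $S_{k+1}=2^{-a}(S_k+\|N_k\|)$ and $|W_{k+1}-W_k|\le\|N_k\|$. If $r_k:=S_k/W_k\le1$ for some $k\ge k_0$, then \eqref{eq:norm} gives
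\begin{equation}\label{eq:boot}
\Big|\frac{W_{k+1}}{W_k}-1\Big|\le C_1\delta_k,\qquad r_{k+1}\le2^{-3a/4}(r_k+C_1\delta_k)\le1 .
\end{equation}
So \eqref{eq:boot} holds for all later $k$ as well, and $2^{-a/4}\le W_{k+1}/W_k\le2^{a/4}$. If instead $S_k>W_k$ for all $k\ge k_0$, then $S_{k+1}\le2^{-3a/4}S_k$, and so $W_k\le C_f2^{-3ak/4}$. It therefore suffices to prove that
\begin{equation}\label{eq:rough}
\liminf_{k\to\infty}2^{ak/4}W_k>0 .
\end{equation}
For increasing $f$ this is clear, since $W_k\ge W_0>0$.

Let $f$ be decreasing. Take $\tilde g(t):=g(2t)\one_{\{t>s_0\}}$ with $s_0$ large, start $R$ from the origin, and mark the corresponding quantities with a tilde. A crossing of $\tilde g$ before $\lambda_{j+1}$ forces $\sigma_{\lambda_{j+1}-}\ge s_0$. By \eqref{eq:theta} and dominated convergence, $\tilde W_{k_0}\to1$ and $\tilde S_{k_0}\to2^{-a(k_0+1)}$ as $s_0\to\infty$. Fix $s_0$ with $g(s_0)>0$ and $\tilde S_{k_0}\le\tilde W_{k_0}$. The argument for \eqref{eq:boot} then shows that $\tilde W_k$ satisfies \eqref{eq:rough}.

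Let $A:=\{(s,y):s\ge s_0,\ y\ge g(2s)\}$. For small $\eps_0$ and large $t$, \eqref{S} and \eqref{C} give $\PRO(X(t)\le f(2t))>0$. The values of $X$ are associated \cite{ass}, so
\[
\PRO\big(X\le f\text{ on }[0,t],\ X(t)\le f(2t)\big)\ge p_f(t)\,\PRO(X(t)\le f(2t))>0 .
\]
By \eqref{eq:endpoint} there is $u$ with $\PRO_m(u<\eta,R_u\in A)>0$. For $(s,y)\in A$ we have $g(s+t)-y\le\tilde g(t)$ for all $t\ge0$, as one sees by distinguishing $t\le s$ and $t>s$. The Markov property gives $W_k\ge\PRO_m(u<\eta\wedge\lambda_k,R_u\in A)\tilde W_k$, and \eqref{eq:rough} follows.

\medskip\noindent\textit{4th.\ Step: Conclusion.}

In this step the constants in $O(\cdot)$ do not depend on $f$. By \eqref{eq:rec} and \eqref{eq:boot}, for large $k$,
\begin{equation}\label{eq:logrec}
\ln W_{k+1}-\ln W_k=\pm b_k+O(e_k+r_k^2).
\end{equation}
The linear recursion in \eqref{eq:boot} gives
\begin{equation}\label{eq:rk}
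\sum_{k\le n}r_k^2\le C_f+C\sum_{k\le n}\delta_k^2,\qquad\limsup r_k\lesssim\limsup\delta_k .
\end{equation}
Let $2^n\le T\le2^{n+1}$ with $n$ large. For $j\ge n$ we have $\|N_j\|\le C_1\delta_jW_j\le C_12^{2a(j-n)}\delta_nW_n$. Hence
\[
\Big|\int e^{-t/T}\dd N-W_n\Big|\le2^{-n}\sum_{j<n}\int t\,\dd|N_j|+\sum_{j\ge n}e^{-2^{j-n-1}}\|N_j\|\lesssim(r_n+\delta_n)W_n .
\]
After decreasing $\eps_0$ once more, \eqref{eq:rep} yields
\begin{equation}\label{eq:final}
\ln\hat p_f(T)=\ln\kappa_X(1/T)+\ln W_n+O(r_n+\delta_n).
\end{equation}
By \eqref{C}, the difference between $\pm\int_1^T\PRO(0\le Y(t)\le g(t))\dd t/t$ and $I_0(T)-I_f(T)$ converges. Sum \eqref{eq:logrec} and insert the result into \eqref{eq:final}. With \eqref{eq:kappa}, \eqref{eq:rk} and Lemma~\ref{lem:sum}, this gives the asserted inequality.

If $f=o(c)$, then $\delta_n\to0$, $r_n\to0$ and $W_{n+1}/W_n\to1$. So $\hat p_f\in\RV(-\rho)$ by \eqref{eq:final}. If also $\mE_f(\infty)<\infty$, the errors in \eqref{eq:logrec} are summable, and $\ln\hat p_f+I_f$ converges.
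\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section all implied constants may depend on $f$. Let $\Xi$ be a Poisson point process on $(0,\infty)\times\R$ with intensity $e^{-qt}\PRO(X(t)\in\dd x)\dd t/t$. Regard each point $(t,x)$ as a segment of length $t$ and height $x$, and join the segments in order of decreasing slope, starting from the origin. The resulting function has the law of the concave majorant of $X$ on $[0,\ee]$. This is proved in \cite{PUB} for diffuse marginals and in \cite{GCM} for all L\'evy processes.

The sum of finitely many distinct points of $\Xi$ lies on or below the graph of this function. Since $f$ is concave, it follows that
\begin{equation}\label{eq:pairs}
\hat p_f(1/q)\le\PRO(\text{no point of $\Xi$ and no sum of two points of $\Xi$ is above }f).
\end{equation}
Single points account for $I_f$. We show that pairs account for $\mE_f$.

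\medskip\noindent\textit{1st.\ Step: Pairs that cross the boundary.}

The function $h(t):=f(t)/t$ is decreasing, and $|h|\in\RV(1/\alpha-1)$. Let $f'$ be the right derivative of $f$. By concavity and the monotone density theorem, $h(t)-f'(t)\sim|1-1/\alpha|\,|h(t)|$. As $\alpha\neq1$, we can fix $\ell>1$ close to $1$ and then $\chi>0$ such that for large $T$, with $v:=|h(T)|$,
\begin{equation}\label{eq:slopes}
h(\ell^2T)-f'(T)\ge\chi v,\qquad h(\ell T)-h(\ell^2T)\ge\chi v .
\end{equation}
Consider the sector $\Sigma_T:=\{(t,x):h(\ell^2T)<x/t\le h(T)\}$. Among the points of $\Xi$ in $\Sigma_T$ of length at most $T$, let $(L,y)$ be the longest. Put $L=0$ if there is none. Let $A_T$ be the event that $\Xi$ has a point $(t,x)$ with
\[
T<t\le\ell T,\qquad f(t)-\chi vL<x\le f(t).
\]
By \eqref{eq:slopes} such a point lies in $\Sigma_T$, and
\[
x+y>f(t)-\chi vL+h(\ell^2T)L\ge f(t)+f'(T)L\ge f(t+L).
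\]
So $A_T$ excludes the event in \eqref{eq:pairs}. Since $h$ is decreasing, $A_T$ depends only on the points of $\Sigma_T$ that lie on or below the graph of $f$. The sectors belonging to $T=\ell^{2j}$ are disjoint. By independence,
\begin{equation}\label{eq:upper}
\ln\hat p_f(1/q)\le1-I_f(1/q)-\sum_{j\ge j_0,\ \ell^{2j+2}\le1/q}\PRO(A_{\ell^{2j}}).
\end{equation}

\noindent\textit{2nd.\ Step: The probability of $A_T$.}

Let $T$ be large and $q\ell^2T\le1$. By \eqref{eq:llt}, for each $M$ there is $L_0$ such that $\PRO(X(t)\in\Delta)\gtrsim|\Delta|/c(t)$ for large $t$ and all intervals $\Delta\subset[-Mc(t),Mc(t)]$ with $|\Delta|\ge L_0$. We use this twice. First, since $vT=o(c(T))$,
\[
\PRO(A_T\mid L)\gtrsim vL/c(T)\qquad\text{on }\{\chi vL\ge L_0\}.
\]
Second, considering the points of $\Sigma_T$ with length in $(s,2s]$, we find $\PRO(L>s)\gtrsim vs/c(s)$ whenever $s\le T/2$ is large and $L_0/\chi\le vs\le c(s)$.

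These conditions hold for $s_*<s\le T/2$, where $s_*:=T/4$ if $\alpha>1$ and $s_*:=\sup\{s\le T:vs>c(s)\}$ if $\alpha<1$. In the latter case $v\to\infty$, so that $s_*\to\infty$, $s_*=o(T)$ and $vs_*\ge c(s_*/2)$. Thus
\[
\PRO(A_T)\gtrsim\frac v{c(T)}\int_{s_*}^{T/2}\frac{vs}{c(s)}\,\dd s\gtrsim\frac v{c(T)}\int_1^{\ell^2T}\min\Big\{1,\frac{vs}{c(s)}\Big\}\dd s .
\]
For $\alpha>1$ the second inequality is Karamata's theorem. For $\alpha<1$, the ranges $[1,s_*]$ and $[T/2,\ell^2T]$ are dominated by $[s_*,2s_*]$ and $[T/4,T/2]$, respectively.

For $T\le t\le\ell^2T$ and $1\le s\le t$ we have $\omega(t,s)\lesssim vs$. Indeed, $|f'|\lesssim v$ on $[t/2,2t]$, and $\omega(t,t)\lesssim vt$. The last display is also $\gtrsim(vT/c(T))^2$. Hence $\PRO(A_T)\gtrsim\mE_f(\ell^2T)-\mE_f(T)$. The asserted inequality now follows from \eqref{eq:upper}, \eqref{eq:Einc} and $p_f\le2\hat p_f$. Together with Theorem~\ref{thm:main} it gives the equivalence. \qed

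\section{Proof of Theorem \ref{thm:exponent}}\label{sec:exponent}

We first note that $p_f(T)=T^{-\rho+o(1)}$ if and only if $\hat p_f(T)=T^{-\rho+o(1)}$. The forward implication follows by integration. For the converse, $p_f\le2\hat p_f$ gives the upper bound. Then, for $\eps\in(0,1)$,
\[
p_f(T^{1-\eps})\ge\hat p_f(T)-\frac1T\int_0^{T^{1-\eps}}p_f(t)\dd t\ge T^{-\rho+o(1)}-T^{-\rho-\eps(1-\rho)+o(1)},
\]
which gives the lower bound as $\eps\to0$.

Fix a small $\delta\in(0,\eps_0]$, and let $f_\delta$ be $f$ truncated at the levels $\pm(\delta c+G(0))$. Then $f_\delta$ is a boundary, it lies between $f$ and the constant $f(0)$, and it equals $f$ on $[0,1]$. Put $M(T):=\int_1^T|f_\delta(t)|/(tc(t))\,\dd t$. Proposition~\ref{prop}, \eqref{eq:Ebound} and \eqref{eq:llt} give
\begin{equation}\label{eq:trunc}
\begin{gathered}
|\ln\hat p_{f_\delta}(T)+I_{f_\delta}(T)|\le C_{f_\delta}+C\delta^\tau M(T),\\
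C^{-1}M(T)-C_{f_\delta}\le|I_{f_\delta}(T)-I_0(T)|\le CM(T)+C_{f_\delta}.
\end{gathered}
\end{equation}
Moreover $I_0(T)\sim\rho\ln T$, and the right-hand side of \eqref{eq:criterion} is equivalent to $M(T)=o(\ln T)$.

\medskip\noindent\textit{1st.\ Step: Necessity.}

If $p_f(T)=T^{-\rho+o(1)}$, then the same holds for $p_{f_\delta}$, which lies between $p_f$ and $p_{f(0)}$. By \eqref{eq:trunc}, $(C^{-1}-C\delta^\tau)M(T)\le o(\ln T)$. For small $\delta$ this gives $M(T)=o(\ln T)$.

\medskip

From now on assume the right-hand side of \eqref{eq:criterion}. By monotonicity of $f$,
\begin{equation}\label{eq:density}
\{k:|f(2^{k+1})|>\eps c_k\}\text{ has density zero for every }\eps>0 .
\end{equation}

\noindent\textit{2nd.\ Step: Sufficiency for decreasing $f$.}

By \eqref{eq:trunc}, $p_{f_\delta}(T)=T^{-\rho+o(1)}$. We pass from $f_\delta$ to $f$ by inserting a few large jumps. Call $k\ge0$ bad if $f\ne f_\delta$ somewhere on $[2^k,2^{k+1}]$, and let $\{k_i,\dots,l_i\}$ be the maximal runs of bad integers. By \eqref{eq:density}, the runs with $2^{k_i}\le T$ have total length $o(\ln T)$. Since $l_i+1$ is not bad,
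\[
0\le f_\delta-f\le x_i:=\delta c_{l_i+1}+G(0)\qquad\text{on }[2^{k_i},2^{l_i+1}],
\]
and $f=f_\delta$ outside these intervals.

Let $Q_i$ be the number of jumps of $X$ below $-x_i$ during $(2^{k_i-1},2^{k_i})$. The $Q_i$ are independent Poisson variables. Because $Z$ has negative jumps, the left tail $\nu_-$ of the L\'evy measure of $X$ is in $\RV(-\alpha)$, and $t\nu_-(c(t))$ has a positive limit. So $\ER Q_i$ is of order $2^{k_i-l_i}$, uniformly in $i$.

If we add one such jump for each $i$ to a path that stays below $f_\delta$, the new path stays below $f$. Take products over the runs with $2^{k_i}\le T$. The multivariate Mecke equation \cite[Theorem 4.4]{LP} and H\"older's inequality give, for every $r>1$,
\[
p_{f_\delta}(T)\prod_i\ER Q_i\le\ER\Big[\one_{\{X\le f\text{ on }[0,T]\}}\prod_iQ_i\Big]\le p_f(T)^{1/r}\prod_i\|Q_i\|_{r/(r-1)} .
\]
The outer products are $T^{o(1)}$. Thus $p_f(T)\ge T^{-r\rho+o(1)}$, and we let $r\downarrow1$. The upper bound follows from $p_f\le p_{f(0)}$.

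\medskip\noindent\textit{3rd.\ Step: Sufficiency for increasing $f$.}

We use the notation of Section~\ref{sec:prelim} and the representation \eqref{eq:rep}, which needs no growth assumption. It suffices to show that $W(T):=N([0,T]\times\R)=\ER[\eta\wedge\xi(T)]$ is $T^{o(1)}$.

On $\{\xi(T)<\eta\}$, the process $\sigma$ with its jumps capped at $T$ reaches the level $T$ by time $\eta\wedge\xi(T)$. Wald's identity and \eqref{eq:tail} therefore give $\PRO(\xi(T)<\eta)\lesssim\oP(T)W(T)$. By the strong Markov property at $\xi(T)$,
\[
1\le\frac{W(2T)}{W(T)}\le1+C\,\oP(T)\,U([0,T]\times[0,g(2T)]).
\]
The right-hand side is bounded, because $U([0,r)\times\R)\le1/\oP(r)$.

Now fix $\vartheta\in(0,1)$. If $T$ is large and $g(2T)/c(T)$ is below a threshold depending on $\vartheta$, then Lemma~\ref{lem:hit} gives
\[
V(g(2T))\le2U([0,\vartheta T)\times\R)\le2/\oP(\vartheta T).
\]
For such $T$ we get $W(2T)/W(T)\le1+C\vartheta^\rho$. By \eqref{eq:density}, it follows that $\ln W(2^n)\le C\vartheta^\rho n+o(n)$. Letting $\vartheta\to0$ completes the proof. \qed

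\section{First passage times of the ladder process}\label{sec:ladder}

Section~\ref{sec:prelim} contains estimates for $R$ that do not involve the boundary. Lemma~\ref{lem:step} is proved in Section~\ref{sec:step} and Lemma~\ref{lem:sum} in Section~\ref{sec:sum}. Only \eqref{S} and \eqref{C} are assumed of $X$.

\subsection{Preliminaries and notation}\label{sec:prelim}

Let $\Pi$ and $U$ be the L\'evy measure and the potential measure of $R$, and let $d$ be the drift of $\sigma$. Put
\[
\oP(r):=\Pi([r,\infty)\times\R),\qquad V(z):=U(\R\times[0,z]),\qquad\xi(r):=\inf\{u:\sigma_u>r\}.
\]
The renewal function $V$ is finite and subadditive. By \eqref{S}, $\kappa(\cdot,0)$ varies regularly at zero with index $\rho$ if $Y=X$, and with index $1-\rho$ if $Y=-X$. Hence $\oP$ is in $\RV(-\rho)$ or $\RV(\rho-1)$, respectively, and
\begin{equation}\label{eq:tail}
d+\int(t\wedge r)\,\Pi(\dd t,\dd x)\lesssim r\,\oP(r),\qquad r\ge1 .
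\end{equation}

For $k\ge-1$ let $v_k:=\sigma_{\lambda_{k+1}-}$, with $R$ started from the origin. This is the value of $\sigma$, with its jumps of size at least $2^{k+1}$ removed, at an independent exponential time of rate $\oP(2^{k+1})$. By \eqref{eq:tail}, for small $\theta$ the cumulant generating function of this truncated process at $8\theta/2^k$ is at most $C\theta\,\oP(2^{k+1})$. So we can fix $\theta>0$ such that
\begin{equation}\label{eq:theta}
\ER\,w_k(v_k)^8\le2\qquad\text{for all }k\ge-1 .
\end{equation}

\begin{lemma}\label{lem:hit}
For $r>0$ and $z\ge1$,
\[
U([r,\infty)\times[0,z])\lesssim V(z)\frac z{c(r)},\qquad\PRO(H_{\xi(r)}\le z)\lesssim\frac z{c(r)} .
\]
\end{lemma}

\begin{proof}
Differentiating $1/\kappa(q,b)$ in $q$ and using \eqref{eq:fristedt} gives $tU=U*(t\Lambda)$. Let $F(r):=U([r,\infty)\times[0,z])$. Split the convolution according to whether the time component of $t\Lambda$ exceeds $r/2$. For $r\ge1$ and $\vartheta\in(0,1)$, \eqref{C} then gives
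\begin{align*}
F(r)&\le V(z)\int_{r/2}^\infty\PRO(0\le Y(t)\le z)\frac{\dd t}t+\frac{F(r/2)}r\int_0^r\PRO(0\le Y(t)\le z)\dd t\\
&\le CV(z)\frac z{c(r)}+F(r/2)\Big(\vartheta+\frac{Cz}{c(\vartheta r)}\Big).
\end{align*}
Put $\Phi(r):=c(r)F(r)/(zV(z))$. Since $c(r)/c(r/2)$ is bounded, we can choose $\vartheta$ and then $\eps\in(0,1)$ such that $\Phi(r)\le C+\Phi(r/2)/2$ whenever $z/c(r)\le\eps$. In all other cases, which include $r\le1$, we have $\Phi(r)\le1/\eps$. By induction $\Phi\lesssim1$.

The second bound follows from the first, because the strong Markov property gives $\PRO(H_{\xi(r)}\le z)V(z)\le U([r,\infty)\times[0,2z])$, and $V(2z)\le2V(z)$.
\end{proof}

We now introduce the blocks. For $k\ge0$, let $U_k$ be the potential measure of $R$ killed at $\lambda_k$, and let $\Pi_k$ be the restriction of $\Pi$ to $\{2^k\le t<2^{k+1}\}$. Define
\[
B_k:=\Pi_k*U_k,\qquad\Lambda_k:=\sum_{n\ge1}\frac1nB_k^{*n},\qquad\tilde B_k:=\sum_{n\ge1}B_k^{*n}.
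\]
Thus $B_k$ describes one long jump followed by a stretch of shorter ones, and $B_k\le\Lambda_k\le\tilde B_k$. We also put
\[
\mu_k(\dd t):=\one_{\{t\ge2^k\}}\,w_k(t)^{-8}\,\frac{\dd t}{2^kc_k}.
\]

\begin{lemma}\label{lem:block}
We have $\tilde B_k=\Pi_k*U_{k+1}$ and $\Lambda=\Lambda'+\sum_{k\ge0}\Lambda_k$, where $\Lambda'$ is a nonnegative measure with $\int t\,\dd\Lambda'<\infty$. For every bounded interval $\Delta$, which may depend measurably on $t$,
\begin{equation}\label{eq:block}
\tilde B_k(\dd t\times\Delta)\lesssim(1+|\Delta|)\,\mu_k(\dd t).
\end{equation}
\end{lemma}

\begin{proof}
The Laplace transform of $U_k$ is $1/\kappa_k$, where
\[
\kappa_k(q,b):=\kappa(q,b)+\int_{t\ge2^k}e^{-qt-bx}\,\Pi(\dd t,\dd x).
\]
Hence $\Pi_k$, $B_k$, $\tilde B_k$ and $\Lambda_k$ have the Laplace transforms $\kappa_k-\kappa_{k+1}$, $1-\kappa_{k+1}/\kappa_k$, $\kappa_k/\kappa_{k+1}-1$ and $\ln(\kappa_k/\kappa_{k+1})$. This gives the first identity. It also shows that $\sum_k\Lambda_k$ has the transform $\ln\kappa_0-\ln\kappa$. Differentiate in $q$ and use \eqref{eq:fristedt}. We find that $t\Lambda-\sum_kt\Lambda_k$ has the transform $\partial_q\kappa_0/\kappa_0$. This is the product of $d+\int_{t<1}te^{-qt-bx}\dd\Pi$ and $1/\kappa_0$, both of which are transforms of finite nonnegative measures. The decomposition of $\Lambda$ follows.

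It is enough to prove \eqref{eq:block} for fixed intervals of length one, since a general $\Delta$ can be covered by intervals $[n,n+1]$, $n\in\mathbb Z$. The measure $B_k$ is carried by $\{t\ge2^k\}$, and $B_k\le\Lambda$. So \eqref{C} gives the translation invariant bound $B_k(\dd t\times\Delta)\lesssim\dd t/(2^kc_k)$. By the strong Markov property at $\xi(r)$,
\[
B_k\le\PRO(R_{\xi(r)}\in\cdot\,,\ \xi(r)<\lambda_k)*B_k\qquad\text{on }\{t>r+2^{k+1}\}.
\]
The first factor has mass at most $2w_k(r)^{-8}$, by \eqref{eq:theta}. Taking $r=i2^k$, $i\ge1$, we obtain \eqref{eq:block} for $B_k$.

Finally, $\oP(2^{k+1})U_{k+1}$ is the law of $R_{\lambda_{k+1}-}$, and $\Pi_k$ has mass $\lesssim\oP(2^{k+1})$. So $\int w_k^8\,\dd\tilde B_k\lesssim1$ by \eqref{eq:theta}. Now \eqref{eq:block} follows from $\tilde B_k=B_k+\tilde B_k*B_k$.
\end{proof}

\subsection{The ladder process on one dyadic scale}\label{sec:step}

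The definition of $\delta_k$ and the polynomial growth of $c$ give
\begin{equation}\label{eq:G}
G(t)\lesssim\delta_kc_k\,w_k(t)^{1/4},\qquad t\ge0,\ k\ge-1 .
\end{equation}
For $j<k$ we have $\delta_j\le2^{a(k-j)}\delta_k$. By Potter's bounds also $c_j\lesssim2^{-2a(k-j)}c_k$, since $2a<1/\alpha$. Therefore
\begin{equation}\label{eq:Gjk}
G(s)/c_k\lesssim\delta_k2^{-a(k-j)}w_j(s)^{1/4},\qquad s\ge0,\ -1\le j<k .
\end{equation}

The next lemma says that a block of scale $k$ hardly feels the displacement accumulated on smaller scales.

\begin{lemma}\label{lem:shift}
Let $k\ge0$ and $v\ge0$, and let $h$ be increasing with $|h(t)|\le G(t+v)$. For $B\in\{B_k,\tilde B_k\}$ and $i\in\{0,1\}$ put
\[
\Gamma(s,y):=\int w_k(s+t)^i\,\one_{\{x+y\le h(s+t)\}}B(\dd t,\dd x).
\]
Then
\[
\Gamma(0,0)\lesssim\delta_kw_k(v),\qquad\Big|\int\Gamma\,\dd N^k-\Gamma(0,0)W_k\Big|\lesssim\delta_kS_kw_k(v).
\]
The same holds with a strict inequality in the indicator.
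\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:block} and \eqref{eq:G}. For the second, let $-1\le j<k$ and $|y|\le G(s)$. The indicators in $\Gamma(s,y)$ and $\Gamma(0,0)$ differ only for $x$ in an interval of length at most $|y|+h(t+s)-h(t)$. By \eqref{eq:block},
\begin{multline*}
|\Gamma(s,y)-\Gamma(0,0)|\lesssim(w_k(s)-1)\Gamma(0,0)\\
+w_k(s)\Big(\frac{G(s)}{c_k}+\int w_k(t)\big(h(t+s)-h(t)\big)\mu_k(\dd t)\Big).
\end{multline*}
The integral of $h(t+s)-h(t)$ over $[n2^k,(n+1)2^k]$ is at most $2sG((n+1)2^k+s+v)$. By \eqref{eq:G}, the last integral in the display is therefore
\[
\lesssim\delta_ks2^{-k}w_k(s+v)^{1/4}\lesssim\delta_k2^{j-k}w_j(s)^{1/2}w_k(v).
\]
Moreover $w_k\le w_j^{1/2}$, and $w_k-1\le2^{j-k}w_j$ by convexity. Together with \eqref{eq:Gjk}, this gives
\[
|\Gamma(s,y)-\Gamma(0,0)|\lesssim\delta_k2^{-a(k-j)}w_j(s)w_k(v).
\]
Integrate against $|N_j|$ and sum over $j<k$.
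\end{proof}

Let $D:=\{(t,x):x\le g(t)\}$ and
\begin{equation}\label{eq:bk}
b_k:=\Lambda_k(D).
\end{equation}
For $i\ge0$ put $\omega_i(t):=\omega(t,2^{i+1})$ and $\pi_{i,k}(z):=\PRO(\xi(2^i)<\lambda_{k+1},\,H_{\xi(2^i)}\le z)$. We define
\begin{equation}\label{eq:ek}
e_k:=\delta_k^2+\int\Big(1+\omega(t,1)+\sum_{i\ge0}(1+\omega_i(t))\,\pi_{i,k}(\omega_i(t))\Big)\mu_k(\dd t).
\end{equation}
If the sum of two blocks lies in $D$, then both heights are at most $G$ of the total length. So \eqref{eq:block} and \eqref{eq:G} give
\begin{equation}\label{eq:two}
\tilde B_k(D)-B_k(D)=(\tilde B_k*B_k)(D)\lesssim\iint G(t+t')^2\mu_k(\dd t)\mu_k(\dd t')\lesssim\delta_k^2 .
\end{equation}
Hence $B_k(D)$, $B_k(\{x<g(t)\})$ and $\tilde B_k(D)$ all differ from $b_k$ by at most $Ce_k$.

\begin{proof}[Proof of Lemma \ref{lem:step} for decreasing $f$]
By the strong Markov property at $\eta$, the expected occupation measure of $R$ before $\eta\wedge\lambda_k$ is $N^k*U_k$. By the compensation formula, the law of $R_{\lambda_k}$ on $\{\lambda_k\le\eta,\ \lambda_k<\lambda_{k+1}\}$ is then $N^k*B_k$. In particular, this measure is nonnegative.

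Take a fresh copy of $R$ started from the origin, and set
\[
g^*(t):=\sup_{u<\lambda_{k+1}}\big(g(t+\sigma_u)-H_u\big).
\]
The process $(t,x)+R$ passes below $g$ before $\lambda_{k+1}$ if and only if $x<g^*(t)$. Its time component at the passage is at most $t+v_k$. Hence
\begin{align*}
W_k-W_{k+1}&=\ER\int\one_{\{x<g^*(t)\}}(N^k*B_k)(\dd t,\dd x),\\
\|N_k\|&\le\ER\Big[w_k(v_k)\int w_k(t)\one_{\{x<g^*(t)\}}(N^k*B_k)(\dd t,\dd x)\Big].
\end{align*}
The function $g^*$ is increasing, and $g(t)\le g^*(t)\le g(t+v_k)$. Apply Lemma~\ref{lem:shift} with $h=g^*$ and $v=v_k$, and then \eqref{eq:theta}. This gives \eqref{eq:norm} and
\[
\big|W_k-W_{k+1}-W_k\,\ER B_k(\{x<g^*(t)\})\big|\lesssim\delta_kS_k .
\]
The proof of \eqref{eq:norm} used only the monotonicity of $g$ and the bounds by $G$ on $g$ and on the supports of the $N_j$. So it applies to $\tilde g$ as well.

In the supremum defining $g^*$, distinguish $\sigma_u\le1$ and $2^i<\sigma_u\le2^{i+1}$. In the second case, $g(t+\sigma_u)-H_u-g(t)$ is at most $\omega_i(t)$, and it can be positive only if $H_{\xi(2^i)}\le\omega_i(t)$. Thus
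\[
\ER[g^*(t)-g(t)]\le\omega(t,1)+\sum_{i\ge0}\omega_i(t)\,\pi_{i,k}(\omega_i(t)).
\]
By \eqref{eq:block}, $\ER B_k(\{g(t)\le x<g^*(t)\})\lesssim e_k$. This proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step} for increasing $f$]
Now all $N_j$ are nonnegative. The compensation formula at $\lambda_k$ gives
\begin{equation}\label{eq:Nk}
N_k=\int(N^k*\Pi_k)(\dd z)\,\ER_z\int_0^{\eta\wedge\lambda_{k+1}}\one_{\{R_u\in\,\cdot\,\}}\dd u\ \le\ \one_D\cdot(N^k*\tilde B_k).
\end{equation}
Lemma~\ref{lem:shift} with $h=g$ and $v=0$, together with \eqref{eq:two}, yields \eqref{eq:norm} and the upper bound for $W_{k+1}$ in \eqref{eq:rec}.

For the lower bound, consider the paths $(z+R_u)_{u\le l}$ under the measure
\[
\mathbf B:=\one_{\{l<\lambda_k\}}\,\Pi_k(\dd z)\,\dd l\,\dd\PRO .
\]
Their endpoint $(t,x)$ is distributed according to $B_k$. For $y\ge0$, let $E_y$ be the set of paths such that $x+y\le g(t)$, but some point of the path lies above $g$ after being raised by $y$. We claim that
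\begin{equation}\label{eq:claim}
\mathbf B(E_y)\lesssim e_k,\qquad\text{uniformly in }y\ge0 .
\end{equation}

Assume this for a moment. In \eqref{eq:Nk}, replace $\lambda_{k+1}$ by $\lambda_k$, and replace each point $(s,y)$ of $N^k$ by $(0,y)$. Both changes reduce the total mass, since $g$ is increasing. Hence
\[
W_{k+1}-W_k\ge\int\big(B_k(\{x+y\le g(t)\})-\mathbf B(E_y)\big)N^k(\dd s,\dd y).
\]
By \eqref{eq:block} and \eqref{eq:claim}, the integrand is at least $B_k(D)-CG(s)/c_k-Ce_k$. With \eqref{eq:Gjk} we get $W_{k+1}-W_k\ge(b_k-Ce_k)W_k-C\delta_kS_k$, as required.

To prove \eqref{eq:claim}, reverse $R$ on $[0,l]$. This preserves $\mathbf B$ and the endpoint. Denote the reversed process by $R'=(\sigma',H')$. On $E_y$ there is $u\le l$ with
\begin{equation}\label{eq:viol}
g(t-\sigma'_{u-})+H'_{u-}<x+y\le g(t).
\end{equation}
If $\sigma'_{u-}\le1$, then $x+y\in(g(t-1),g(t)]$. By \eqref{eq:block}, these paths have measure $\lesssim\int(1+\omega(t,1))\mu_k(\dd t)$.

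Suppose that $2^i<\sigma'_{u-}\le2^{i+1}$. Let $\xi<u$ be the first passage time of $\sigma'$ above $2^i$, and put $(t',x'):=(t,x)-R'_\xi$. Since $R'_\xi\le R'_{u-}$ in both components, \eqref{eq:viol} implies
\[
g\big((t'-2^{i+1})^+\big)<x'+y\le x'+y+H'_\xi\le g(t'+2^{i+1}).
\]
So $H'_\xi\le\omega_i(t')$, and $x'$ lies in an interval of length $\omega_i(t')$ that is determined by $t'$ and $y$. By the strong Markov property, on $\{\xi\le l\}$ the pair $(R'_\xi,(t',x'))$ is distributed under $\mathbf B$ according to
\[
\PRO(R_{\xi(2^i)}\in\cdot\,,\ \xi(2^i)<\lambda_k)\otimes B_k .
\]
By \eqref{eq:block}, these paths have measure $\lesssim\int(1+\omega_i(t'))\pi_{i,k}(\omega_i(t'))\mu_k(\dd t')$. Summing over $i$ gives \eqref{eq:claim}.
\end{proof}

\subsection{Summation over the scales}\label{sec:sum}

\begin{proof}[Proof of Lemma \ref{lem:sum}]
\textit{1st.\ Step: The error terms.} The sequence $G(2^j)/c_j$ is bounded, and $\delta_k^2\le\sum_j2^{-2a|k-j|}(G(2^j)/c_j)^2$. So \eqref{eq:Gsum} gives
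\[
\sum_{k\le n}\delta_k^2\le C_f+C\mE_f(2^n).
\]
We now go through the other terms of \eqref{eq:ek}. As in the proof of Lemma~\ref{lem:shift}, $\int(1+\omega(t,1))\mu_k(\dd t)\lesssim1/c_k+\delta_k2^{-k}$, which is summable.

For $i\ge k-2$ we have
\[
\pi_{i,k}(z)\lesssim\frac{1+z}{c_k}\,w_k(2^i)^{-8}.
\]
For $i\le k+2$ this is Lemma~\ref{lem:hit}. For larger $i$, apply Lemma~\ref{lem:hit} and the strong Markov property at $\xi(2^k)$. After that time, $\sigma$ still has to gain $2^i-3\cdot2^k$ before $\lambda_{k+1}$, and \eqref{eq:theta} bounds the probability of this. By \eqref{eq:G}, $1+\omega_i(t)\lesssim\delta_kc_kw_k(t)^{1/4}w_k(2^i)^{1/2}$. So the terms with $i\ge k-2$ contribute at most $C\delta_k^2$ to $e_k$.

For $i\le k-3$, Lemma~\ref{lem:hit} and the monotonicity of $\omega(t,\cdot)$ give
\begin{align*}
(1+\omega_i(t))\,\pi_{i,k}(\omega_i(t))&\lesssim\frac1{c_i}+\min\Big\{\omega_i(t),\frac{\omega_i(t)^2}{c_i}\Big\}\\
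&\lesssim\frac1{c_i}+\int_{2^{i+1}}^{2^{i+2}}\min\Big\{\omega(t,s),\frac{\omega(t,s)^2}{c(s)}\Big\}\frac{\dd s}s .
\end{align*}
For $t\ge2^k$, the sum of these terms is $\lesssim1+J(t)$. It remains to bound $\sum_{k\le n}\int J\,\dd\mu_k$. We have $tc(t)/(2^kc_k)\lesssim w_k(t)$ for $t\ge2^k$, and $\sum_{k:2^k\le t}w_k(t)^{-1}\lesssim1$. With \eqref{eq:Einc} this gives
\[
\sum_{k\le n}\int J\,\dd\mu_k\lesssim\int_1^\infty\frac{J(t)}{w_n(t)\,c(t)}\frac{\dd t}t\le\mE_f(2^n)+C_f .
\]

\noindent\textit{2nd.\ Step: The main terms.} The integral in the lemma equals $\Lambda(D\cap\{1\le t\le T\})$. Put $\gamma_n:=\Lambda'(D\cap\{1\le t<2^n\})$. This sequence converges by Lemma~\ref{lem:block}. Since $\Lambda_k$ is carried by $\{t\ge2^k\}$, the same lemma gives
\begin{multline*}
\Lambda(D\cap\{1\le t\le T\})-\sum_{k<n}b_k-\gamma_n\\
=\Lambda(D\cap\{2^n\le t\le T\})-\sum_{k<n}\Lambda_k(D\cap\{t\ge2^n\}).
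\end{multline*}
The first term on the right is $\lesssim\delta_n$ by \eqref{C}. By \eqref{eq:block} and \eqref{eq:G}, the sum on the right is $\lesssim\sum_{k<n}\delta_kw_k(2^n)^{-1}\lesssim\delta_n$.
\end{proof}

\end{document}
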